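\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Zee{\mathbb{Z}}
\def\Cee{\mathbb{C}}
\def\Aff{\mathbb{A}}
\def\Pee{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\kk{\mathbf{k}}
\def\scrO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\WP{\mathcal{W}\mathcal{P}(G)}
\def\fg{\mathfrak{g}}
\def\fu{\mathfrak{u}}
\def\fq{\mathfrak{q}}
\def\fn{\mathfrak{n}}
\def\ha{\widetilde\alpha}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
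\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\title{Semistable Principal Bundles over\\ Weierstrass Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $G$ be a split, simple and simply connected group of rank $r$, with Lie algebra $\fg$, coroot lattice $\Lambda$ and Weyl group $W$. Write the coroot of the highest root as $\ha^\vee=\sum_{i=1}^rg_i\alpha_i^\vee$, put $g_0=1$, and let $d_1,\dots,d_r$ be the Casimir weights. For a complex elliptic curve $E$, the moduli space of semistable $G$-bundles is $(E\otimes\Lambda)/W$, which is a weighted projective space of type $(g_0,\dots,g_r)$ \cite{Lo, La, FMII}. Friedman and Morgan \cite{FMIII} carried this over to fibrations $\pi\colon Z\to B$ of Weierstrass cubics over $\Cee$. Assuming that $G\ne E_8$ or that no fiber is cuspidal, they compactified $(Z_{\rm reg}\otimes\Lambda)/W$ to a bundle $\WP$ of weighted projective spaces. For $G\neq E_8$ it is associated to
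$$\scrO_B\oplus\cL^{-d_1}\oplus\cdots\oplus\cL^{-d_r},\qquad \cL=\pi_*\omega_{Z/B}.$$
Their space parametrizes one particular family of bundles, produced by the parabolic construction. They left open the problem of defining semistability and S-equivalence intrinsically on a singular curve, in a way that accounts for this family. Here we solve that problem for Weierstrass cubics and prove that $\WP$ is the resulting moduli space. We do so over an arbitrary noetherian base, under a hypothesis which we show to be sharp.

Call a Weierstrass cubic over an algebraically closed field \textsl{anomalous} for $G$ if it is cuspidal, and either $G$ is of type $E_8$ or the characteristic is a prime dividing some $g_i$. These are the torsion primes: none in types $A$ and $C$, the prime $2$ in types $B_r$ ($r\geq3$), $D_r$ ($r\geq 4$) and $G_2$, and the primes $2,3$ in types $F_4$, $E_6$, $E_7$.

A \textsl{smoothing} of a $G$-bundle $\xi$ on a cubic $C$ is a $G$-bundle on a Weierstrass fibration over a discrete valuation ring, with smooth generic curve, whose closed fiber agrees with $(C,\xi)$ after a field extension. We call $\xi$ \textsl{semistable} if the geometric generic fiber of every smoothing is semistable in Ramanathan's sense. Two semistable bundles on $C$ are \textsl{S-equivalent} if they are the closed fibers of two families of bundles on $C$, over a discrete valuation ring, with isomorphic generic fibers. For smooth $C$ both notions are the usual ones.

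Let $\Theta$ be the theta line bundle on the stack $\Bun_G(Z/B)$, and let $\cR$ be the direct image on $B$ of $\bigoplus_{k\geq0}\Theta^k$. If $B$ is any noetherian scheme and no geometric fiber of $Z\to B$ is anomalous, we prove the following.
\begin{enumerate}
\item[(i)] The algebra $\cR$ is locally polynomial on generators of degrees $g_0,\dots,g_r$, and its formation commutes with base change. Thus $\WP=\Proj\cR$ is a bundle of weighted projective spaces. If $G\neq E_8$ and $6$ is invertible on $B$, it is associated to the sum of line bundles above (Theorem~\ref{ring}, Corollary~\ref{casimir}).
\item[(ii)] The morphism $\Bun_G(Z/B)\to[\Spec\cR/\Gm]$ is faithfully flat. A bundle is semistable if and only if some theta function of positive level is nonzero at it (Theorem~\ref{flat}).
\item[(iii)] The morphism from the stack of semistable bundles to $\WP$ is universal for morphisms to separated $B$-schemes. The geometric points of $\WP$ are the S-equivalence classes, and each class contains exactly one bundle of the parabolic construction (Theorem~\ref{moduli}).
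\end{enumerate}
Conversely, near an anomalous fiber of the universal cubic there is no compactification of $(Z_{\rm reg}\otimes\Lambda)/W$ by such a weighted projective bundle (Theorem~\ref{sharp}). For $E_8$ and the complex cuspidal cubic, no open notion of semistability for $G$-bundles has a normal projective relative moduli space (Theorem~\ref{E8}).

For smooth curves, in all characteristics, the polynomiality in (i) and statement (ii) are theorems of Davis \cite{Da}. We use them, and he points out there that the singular case raises unresolved difficulties. Over $\Cee$, statement (i) is a form of the theorems of Wirthm\"uller \cite{Wirt} and of \cite{FMIII}. The failure of polynomiality for $E_8$ over $\Cee$ is due to Wang \cite{Wa}, and Sakai \cite{Sa} determined the ring in that case. Theorem~\ref{E8} is deduced from Sakai's result. Degenerating moduli spaces by means of the ring of theta functions is an idea used for complex stable curves by Belkale and Gibney \cite{BG} and Wilson \cite{Wi}; see also \cite{BF}. Other compactifications, such as \cite{MS}, add objects which are not bundles. What is new here is the moduli theory (ii), (iii) on singular cubics, already over $\Cee$, and the exact range of validity of (i) over $\Zee$.

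The main point is to show that the common zero locus of the theta functions, which we call the null cone, has codimension $r+1$ on a singular cubic. For the node we degenerate the gluing datum inside a model of Vinberg's semigroup \cite{Vi}. For the cusp we combine a count of destabilizing subsheaves with a bound for pencils of nilpotent elements. That bound adapts the proof of Faltings and Ginzburg \cite{Fa1, Gi} that the global nilpotent cone is isotropic. The use of nilpotent pencils to produce regular sequences is due to Charbonnel and Moreau \cite{CM, Mo}, and related null cones in types $A$ and $C$ were studied in \cite{PPY, Ya}.

Section 1 contains the cohomology computation which singles out the anomalous cubics. In Section 2 we identify theta functions with functions on the base of the parabolic construction. Section 3 bounds the null cone, Section 4 establishes the moduli interpretation, and Section 5 treats the anomalous fibers.

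Two questions are left open. We do not decide whether, for $G\neq E_8$ and a cusp in torsion characteristic, the semistable bundles have a projective moduli space of some other shape. It would also be good to have a numerical criterion for semistability in terms of parabolic reductions on the normalization.

\section{Vector bundles over Weierstrass cubics}

The parabolic construction requires certain vector bundles of negative degree to have no sections. In this section we determine, in every characteristic, when this is so.

\subsection{Conventions}

Fix a split maximal torus and a Borel subgroup $H\subseteq B^+\subseteq G$ over $\Zee$. Put $h^\vee=\sum_{i=0}^r g_i$, and let $i(k)$ be the number of indices $i\geq0$ with $g_i=k$. Let $\mathcal E$ be the general Weierstrass cubic over $S=\Spec\Zee[a_1,a_2,a_3,a_4,a_6]$. Every Weierstrass fibration is Zariski locally a pullback of $\mathcal E$. The anomalous fibers lie over a closed subset of codimension at least two, whose complement we call $S^\circ$. The function field of $S$ is denoted by $K$.

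The letter $C$ always denotes a Weierstrass cubic, with origin $p_0$, over an algebraically closed field $\kk$ of characteristic $p\geq0$. The degree of a sheaf on $C$ is its Euler characteristic. If $C$ is singular, let $\iota\colon\Pee^1\to C$ be the normalization. Choose a coordinate $t$ with $p_0=\infty$, such that the singular point has preimage $\{0,1\}$ or $\{0\}$. A bundle on $C$ is a bundle on $\Pee^1$ with a descent datum on the conductor subscheme (\cite{Fe}; compare \cite[\S3]{FMIII}). Once the bundle is trivialized on the $t$-line, this \textsl{gluing datum} is an element $g\in G$ for the node and $X\in\fg$ for the cusp. Local sections of an associated vector bundle descend to $C$ when
$$s(1)=gs(0),\qquad\text{respectively}\qquad s'(0)=Xs(0).$$

For a parabolic subgroup $Q\subseteq G$, the stack $\Bun_Q(C)$ is smooth and has one irreducible component for each degree. For singular $C$ this follows from the case of $\Pee^1$ by gluing. In particular $\Bun_G(\mathcal E/S)$ is smooth over $S$, with geometrically integral fibers.

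\subsection{The stable bundles}

Over $\Cee$ the next lemma is contained in \cite{FMW, FMIII}.

\begin{lemma}\label{stable}
\begin{enumerate}
\item[\rm (i)] There is a unique stable bundle $W_n$ on $C$ of rank $n$ and determinant $\scrO_C(p_0)$. For $n\geq2$ it is the nonsplit extension of $W_{n-1}$ by $\scrO_C$.
\item[\rm (ii)] Let $C$ be singular, and glue $\scrO(p_0)e_1\oplus\scrO e_2\oplus\cdots\oplus\scrO e_n$ by a matrix for which $e_1$ is a cyclic vector. The resulting bundle is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
A bundle of degree one is stable exactly when its subsheaves of smaller rank have degree $\le0$. If its rank is at least two, a nonzero section therefore generates a saturated subsheaf. The quotient is torsion free of finite projective dimension, hence locally free, and it is again stable. Conversely, $\Ext^1(W_{n-1},\scrO_C)$ is one-dimensional. In the nonsplit extension, a subsheaf of positive degree surjects onto $W_{n-1}$ and cannot do so isomorphically, so it has full rank. This proves (i).

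For (ii), let $F$ be a subsheaf of positive degree, and let $\widetilde F$ be the subbundle which it generically generates on $\Pee^1$. The colength of $F$ in $\iota_*\widetilde F$ is at least the rank of $F$, with equality only if the gluing preserves $\widetilde F$. Thus $1\leq\deg F\le\deg\widetilde F\le1$. Hence $\widetilde F$ comes from a constant subspace which contains $e_1$ and is invariant under the matrix. So $F$ has full rank.
\end{proof}

On the nodal cubic, then, $W_n$ is glued by a cyclic permutation matrix, with one sign adjusted to give determinant one. On the cuspidal cubic it is glued by multiplication by $x$ on $\kk[x]/(x^n)$, with $e_1=1$. Since line bundles on $S$ are trivial, the extensions in (i) also define bundles $W_n$ on $\mathcal E$ with equal determinants.

\subsection{Cohomology of the unipotent radical}

We recall the root-theoretic input from \cite{FMII}. Let $\alpha$ be a special root, that is, a long simple root whose removal leaves diagrams of type $A$, each joined to $\alpha$ at an end. Let $P=LU$ be the corresponding maximal parabolic subgroup. Then $L$ is the group of tuples in a product $\prod GL_{n_i}$ whose determinants agree, and the $W_{n_i}^\vee$ define an $L$-bundle $\eta_0$ on $\mathcal E$. The coefficient of $\alpha$ gives a central filtration $\{U_k\}$ of $U$, with quotients the $L$-modules $\fu^k$. The bundle $\fu^k(\eta_0)$ has degree $-i(k)$.

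For simply laced $G$ the $\fu^k$ are minuscule, so the list in \cite[Table 1]{FMIII} is valid over $\Zee$. It is reproduced in Table~\ref{T1}.

\begin{table}[ht]
\centering\small
\begin{tabular}{||c|l||}
\hline
$G$ & $\fu^1(\eta_0),\ \fu^2(\eta_0),\ \dots$\\ \hline\hline
$A_{n-1}$ & $W_a^\vee\otimes W_{n-a}^\vee$\\ \hline
$D_{n+2}$ & $W_2\otimes W_2^\vee\otimes W_n^\vee,\quad \bigwedge^2W_n^\vee$\\ \hline
$E_6$ & $W_2\otimes W_3^\vee\otimes W_3^\vee,\quad W_3\otimes W_3(-p_0),\quad W_2^\vee$\\ \hline
$E_7$ & $W_2\otimes W_3^\vee\otimes W_4^\vee,\quad W_3\otimes\bigwedge^2W_4^\vee,\quad W_4\otimes W_2^\vee,\quad W_3^\vee$\\ \hline
$E_8$ & $W_2\otimes W_3^\vee\otimes W_5^\vee,\quad W_3\otimes\bigwedge^2W_5^\vee,\quad \bigwedge^2W_5\otimes W_2^\vee,$\\
 & $W_5\otimes W_3^\vee,\quad W_3\otimes W_2^\vee,\quad W_5^\vee$\\ \hline
\end{tabular}
\caption{The simply laced case}\label{T1}
\end{table}

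A group of type $B_n$, $C_n$, $F_4$ or $G_2$ is the fixed subgroup of a group $\Sigma$ of pinned automorphisms of a group $G'$ of type $D_{n+1}$, $A_{2n-1}$, $E_6$ or $D_4$ respectively. Here $\Sigma=S_3$ for $G_2$, and $\Sigma=S_2$ otherwise. The bundles $\fu^k(\eta_0)$ for $G$ are the $\Sigma$-invariants in those for $G'$. Since $\Sigma$ fixes the root vector of $\alpha$, it acts on $\fu^1$ by permuting equal tensor factors. Note that $G$ and $G'$ have the same anomalous cubics.

\begin{theorem}\label{vanishing}
If $C$ is not anomalous, then $H^0(C;\fu^k(\eta_0))=0$ for all $k$. If $C$ is anomalous, then $H^0(C;\fu^1(\eta_0))\neq0$.
\end{theorem}
\begin{proof}
Assume first that $G$ is simply laced. On a smooth cubic, tensor products of semistable bundles are semistable in every characteristic \cite{MR, RR}, and each entry of the table embeds in such a product of negative slope. So let $C$ be singular. There are no nonzero maps from a stable bundle to a stable bundle of smaller slope, and $\bigwedge^2V\subseteq V\otimes V$. This leaves only $\fu^1$ in types $D$ and $E$, $\fu^2$ for $E_7$ and $E_8$, and $\fu^3$ for $E_8$.

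Suppose that $C$ is nodal. Each remaining bundle is a sum of \textsl{cycles} $\bigoplus_{j\in\Zee/N}\scrO(b_j)$, with $b_j\le1$, glued by $s_{j+1}(1)=\pm s_j(0)$. A cycle has no sections if some $b_j$ is negative and a negative degree occurs between any two successive degrees $1$. Indeed, vanishing propagates from the negative summands through those of degree zero, and then a section of a summand $\scrO(1)$ vanishes at two points.

The cycles of $W_2\otimes W_2^\vee$ have degrees $(0,0)$ and $(1,-1)$, so those of $W_2\otimes W_2^\vee\otimes W_n^\vee$ satisfy the criterion. Since $W_{n-1}^\vee\subseteq W_n^\vee$, the bundles for $E_6$ and $E_7$ embed in those for $E_8$. The cycles of the latter are as follows.
\begin{center}\small
\begin{tabular}{c|c|l|l}
$k$ & $N$ & $j$ with $b_j=1$ & $j$ with $b_j<0$\\ \hline
$1$ & $30$ & $1,7,11,13,17,19,23,29$ & $0,6,10,12,15,18,20,24$\\
$2$ & $15$ & $3,9,12$ & $1,5,10,11$\\
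$2$ & $15$ & $3,6,9$ & $2,5,7,10$\\
$3$ & $10$ & $1,5$ & $2,4,8$\\
$3$ & $10$ & $5,7$ & $4,6,8$
\end{tabular}
\end{center}
Here $\bigwedge^2W_5$ consists of two cycles of length $5$, with degree $1$ at $j=0,1$ and at $j=0,2$ respectively. Every row satisfies the criterion.

Suppose that $C$ is cuspidal. We need only consider bundles $W_m\otimes V$, where $\iota^*V=\bigoplus_{d\le0}V_d\otimes\scrO(dp_0)$ and the gluing $X$ of $V$ maps $V_0$ into $V_0+V_{-1}$. A section on $\Pee^1$ has the form $(s_0+ts_0')+\sum_{i=1}^{m-1}x^is_i$, with $s_0\in V_0+V_{-1}$ and the other coefficients in $V_0$. It descends if and only if $s_0'=Xs_0$ and $s_{i-1}=-Xs_i$ for $i\geq1$. Taking $v=s_{m-1}$, we get
$$H^0(C;W_m\otimes V)=\{v:\ X^iv\in V_0\text{ for }0\le i\le m-2\text{ and for }i=m\}.$$

For $\fu^1$ we have $m=2$ and $V=W_q^\vee\otimes W_n^\vee$. Its fiber is $\kk[y,z]/(y^q,z^n)$, with $X=y+z$, and $V_0$ is spanned by the $y^iz^j$ with $i\le q-2$ and $j\le n-2$. We may take $v$ homogeneous.

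If $q=2$, then $X^2z^j=z^{j+2}+2yz^{j+1}$. So there are no sections for $p\ne2$, and $v=z^{n-2}$ gives one for $p=2$.

If $q=3$, write $v=az^j+byz^{j-1}$ with $0\le j\le n-1$, where $b=0$ if $j=0$ and $a=0$ if $j=n-1$. Then
$$X^2v=az^{j+2}+(2a+b)yz^{j+1}+(a+2b)y^2z^j.$$
The conditions are $a+2b=0$, together with $a=0$ if $j=n-3$, and $2a+b=0$ if $j=n-2$. For $n=3,4$ they force $v=0$ unless $p$ is $2$ or $3$. For $p=2$ a solution is $yz^{n-2}$, and for $p=3$ a solution is $z^{n-2}+yz^{n-3}$. For $n=5$, the element $2z-y$ is a solution in every characteristic.

For $\fu^2$ in type $E_7$, we have $m=3$ and $V=\bigwedge^2W_4^\vee$. Put $v_{ij}=z^i\wedge z^j$, so that $V_0$ is spanned by $v_{01},v_{02},v_{12}$. The only homogeneous $v$ with $v,Xv\in V_0$ are the multiples of $v_{01}$, and $X^3v_{01}=2v_{13}$. So there are no sections for $p\neq2$.

It remains to find a $\Sigma$-invariant section in the anomalous cases which are not simply laced. For $p=2$, an involution of a nonzero vector space has a nonzero fixed vector. For $G_2$ the space of sections is a line, on which $S_3$ acts trivially because $p=2$. For $F_4$ and $p=3$, the solution $y+z$ is symmetric.
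\end{proof}

\section{The parabolic construction and theta functions}

We now make the parabolic construction over $S$, and show that its coordinate ring is intrinsic to the stack of $G$-bundles.

\subsection{The parabolic construction}

Let $\cA$ be the stack over $S$ of $P$-bundles $\xi_P$ with an isomorphism $\xi_P/U\cong\eta_0$, that is, of $U(\eta_0)$-torsors. It is smooth over $S$. Extension of the structure group gives $\psi\colon\cA\to\Bun_G(\mathcal E/S)$. The center $Z(L)$ acts on $\cA$ through $\alpha\colon Z(L)/Z(G)\cong\Gm$, and $\psi$ is $Z(L)$-invariant.

\begin{lemma}\label{affine}
Over an affine open subset of $S^\circ$, the stack $\cA$ is $\Gm$-equivariantly isomorphic to the total space of $\bigoplus_kR^1\pi_*\fu^k(\eta_0)$, whose $k$-th summand has rank $i(k)$ and weight $k$.
\end{lemma}
\begin{proof}
We argue as in the appendix to \cite{FMII}. By Theorem~\ref{vanishing}, $R^0\pi_*\fu^k(\eta_0)$ vanishes after every base change, and $R^1\pi_*\fu^k(\eta_0)$ is locally free. Thus the stack of $(U/U_{k+1})(\eta_0)$-torsors is a torsor under this vector bundle over the stack of $(U/U_k)(\eta_0)$-torsors. The latter is affine by induction, and $\Gm$ is linearly reductive, so there is an equivariant section.
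\end{proof}

The morphism $\psi$ need not be generically smooth in small characteristic. The following is a substitute.

\begin{proposition}\label{dominant}
For every $C$, anomalous or not, $\psi\colon\cA_C\to\Bun_G(C)$ is dominant.
\end{proposition}
\begin{proof}
If $C$ is smooth, the general $G$-bundle comes from an $H$-bundle of degree zero, since $\Bun_H\to\Bun_G$ is smooth at such a bundle when its root line bundles are nontrivial. If $C$ is singular, the general $G$-bundle is trivial on $\Pee^1$, and its gluing datum is conjugate into $B^+$ or its Lie algebra. In both cases the stack of $B^+$-bundles of degree zero dominates $\Bun_G(C)$. In both cases, too, the general $G$-bundle is isomorphic to its translates by $C_{\rm reg}$. For singular $C$ this holds because translations act trivially on the conductor subscheme.

The minimal parabolic subgroup for $\alpha$ has a representation with weights $\varpi_\alpha$ and $\varpi_\alpha-\alpha$. A $B^+$-bundle of degree zero therefore gives an extension $0\to\lambda_1\to V\to\lambda_2\to0$ of line bundles of degree zero, and in general $\lambda_1\not\cong\lambda_2$. Then $V$ splits, and nonzero maps from $\scrO_C(-p_0)$ to the two summands vanish at different points. The resulting subbundle of $V$ is a new reduction of the same $G$-bundle to $B^+$, on which $\varpi_\alpha$ has degree $-1$. So the irreducible stack of $P$-bundles of degree $-1$ dominates $\Bun_G(C)$.

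The Levi quotient of a general such $P$-bundle is a tuple of stable bundles with a common determinant of degree $-1$. By Lemma~\ref{stable} it is a translate of $\eta_0$. Hence a translate of the general $G$-bundle lies in the image of $\psi$, and so does the bundle itself.
\end{proof}

Since both stacks are smooth over the base, $\psi$ is schematically dominant over $S^\circ$, and stays so after every noetherian base change \cite[11.10.9]{EGA}. The same holds for its restriction to the complement $\cA^*$ of the zero section.

\subsection{The ring of theta functions}

On the generic fiber $\Bun_G(\mathcal E_K)$, the Picard group is infinite cyclic. Its positive generator $\Theta$ satisfies $\Theta^{2h^\vee}\cong(\det R\pi_*\ad\xi)^{-1}$ \cite{LS, Fa2}. Moreover $h^0(\Theta^k)$ is the number of monomials of degree $k$ in variables of degrees $g_0,\dots,g_r$ \cite{Lo, La, Da}.

Extend $\Theta$ over $S$ by closing up the divisor of a section. Every vertical divisor is principal, because $S$ is factorial and the fibers are integral. So the extension is unique, and the formula for $\Theta^{2h^\vee}$ still holds. We trivialize $\Theta$ along the trivial $G$-bundle, which makes it unique up to unique isomorphism. The same uniqueness holds over the product of $S$ with the group of Weierstrass coordinate changes. Hence $\Theta$ is defined for every Weierstrass fibration, compatibly with pullback. A section of $\Theta^k$ is a \textsl{theta function of level} $k$.

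The center of $G$ acts trivially on $\Theta$, since $\Theta$ has a nonzero section. Thus $\psi^*\Theta$ is $\Gm$-linearized. Along the zero section of $\cA$, the weight of $(\det R\pi_*\ad\xi)^{-1}$ is $2\sum_k k\,i(k)=2h^\vee$, so that of $\psi^*\Theta$ is one. By Lemma~\ref{affine} and the graded Nakayama lemma, $\psi^*\Theta$ is, over $S^\circ$, the pullback of its restriction to the zero section. It is therefore the trivial bundle with weight one. This trivialization extends to all of $\cA$, which is smooth over $S$. So $\psi^*$ takes theta functions of level $k$ to functions of degree $k$.

\begin{theorem}\label{ring}
Let $B$ be noetherian and let $Z\to B$ have no anomalous fiber. Locally on $B$, the map $\psi^*$ is an isomorphism from $\cR$ to the coordinate ring of $\cA_B$. Hence $\cR$ is locally polynomial on generators of degrees $g_0,\dots,g_r$, and its formation commutes with noetherian base change.
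\end{theorem}
\begin{proof}
The map is injective for every $B$, by schematic dominance. Over $K$ it is bijective in each degree, since the dimensions agree.

Let $B$ be an affine open subset of $S^\circ$ and let $f$ be a function of degree $k$ on $\cA_B$. Then $f=\psi^*s$, where $s$ is a rational section of $\Theta^k$ with only vertical poles. Suppose that $s$ has a pole of order $m>0$ over a prime divisor $\{q=0\}$. On the fiber over the generic point of this divisor, $q^ms$ is a nonzero theta function whose pullback $q^mf$ is zero. This contradicts injectivity, so $s$ is regular.

A general $B$ maps locally to such an open subset, and surjectivity follows by pulling back sections.
\end{proof}

We put $\WP=\Proj\cR$. Locally it is $\cA^*/\Gm$, so over $\Cee$ it is the space of \cite{FMIII}.

\subsection{Singular fibers and the Casimir weights}\label{chart}

A $G$-bundle on $\Pee^1$ is determined by its \textsl{type}, a dominant $\lambda\in\Lambda$. If $C$ is singular, the morphism $\iota^*\colon\Bun_G(C)\to\Bun_G(\Pee^1)$ is smooth and surjective. In either stack, the bundles of type $\lambda$ have codimension
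$$c(\lambda)=\sum_{\beta>0}\max(\beta(\lambda)-1,0).$$
Those of nonzero type form an irreducible divisor $D_\infty$, in which the type $\ha^\vee$ is dense.

Here is a chart for the types $0$ and $\ha^\vee$. Take the extension of $\scrO(1)$ by $\scrO(-1)$ with class $u\in\Aff^1$. Its sections are the pairs $(a,b)$ of polynomials with $b=O(t)$ and $a+ub/t=O(t^{-1})$ at infinity. For $u\neq0$ it is trivialized by $(1,-t/u)$ and $(0,1)$. Through the $SL_2$ of $\ha$ we obtain a smooth morphism $\Aff^1\to\Bun_G(\Pee^1)$. For $u\ne0$, the global trivialization differs from the one on the $t$-line by the root subgroup element $x_{\ha}(-t/u)$.

Let $e\in\fg$ be the root vector for $\ha$. For the cusp, adding a gluing datum gives a smooth morphism $\Phi\colon\Aff^1\times\fg\to\Bun_G(C)$ with $\Phi^*D_\infty=\{u=0\}$. For $u\neq0$, the bundle $\Phi(u,X)$ is the trivial bundle glued by $X+e/u$.

\begin{lemma}\label{singtheta}
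Let $C$ be singular and not anomalous.
\begin{enumerate}
\item[\rm (i)] We have $\Theta\cong\scrO(D_\infty)$. Every nonzero effective divisor on $\Bun_G(C)$ is the divisor of a theta function of positive level.
\item[\rm (ii)] Let $C$ be cuspidal and let $\theta_0$ define $D_\infty$. The ring $\cR$ has free generators $\theta_0$ and $\theta_i=P_i\theta_0^{g_i}$, where $P_1,\dots,P_r$ are homogeneous free generators of $\kk[\fg]^G$. Moreover
$$P_i(X+se)=\sum_{j=0}^{g_i}P_{i,j}(X)s^j,$$
and $\Phi^*\theta_i$ restricts to $P_{i,g_i}$ on $\{u=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complement of $D_\infty$ is $[G/G]$ or $[\fg/G]$, whose Picard group is trivial. So $\scrO(D_\infty)$ generates the Picard group, and $\Theta=\scrO(mD_\infty)$ for some $m$. The pullback of $\scrO(D_\infty)$ to $\cA_C$ has a nonzero invariant section, so its weight is an integer $w\geq0$. From $mw=1$ we get $m=1$. Since $\psi^*$ is injective, $\Theta^k$ has no sections for $k<0$ and only constants for $k=0$. This proves (i).

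For (ii), the scaling automorphisms of $C$ act on $\cR$, fix $\theta_0$, and rescale $X$. Complete $\theta_0$ to a set of generators which are eigenvectors. The degree zero part of $\cR[\theta_0^{-1}]$ is $\kk[\fg]^G$, which gives the first statement. The second says that $\Phi^*\theta_i=u^{g_i}P_i(X+e/u)$ is regular.
\end{proof}

\begin{corollary}\label{casimir}
If $G\neq E_8$ and $6$ is invertible on $B$, then
$$\cR\cong\Sym(\scrO_B\oplus\cL^{d_1}\oplus\cdots\oplus\cL^{d_r}),$$
where $\scrO_B$ has degree one and, for a suitable ordering, $\cL^{d_i}$ has degree $g_i$.
\end{corollary}
\begin{proof}
Over $\Zee[1/6]$ the stack of Weierstrass cubics is the quotient of $\Spec\Zee[1/6][a_4,a_6]$ by $\Gm$, and no fiber is anomalous. Thus $\cR$ is bigraded. Each level of $\cR_+/\cR_+^2$ is a graded projective module, hence graded free. Lifting homogeneous bases gives $\cR\cong\Sym(\bigoplus_i\cL^{n_i})$ for some integers $n_i$. As in \cite[\S4.6]{FMIII}, these can be read off on the complex cuspidal cubic. There the gluing datum lies intrinsically in $\fg\otimes H^1(\scrO_C)=\fg\otimes\cL^{-1}$. By Lemma~\ref{singtheta}, the $n_i$ are $0$ and the degrees of the $P_i$.
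\end{proof}

\section{The null cone}

In this section $C$ is not anomalous. The \textsl{null cone} $\cN\subseteq\Bun_G(C)$ is the common zero locus of the theta functions of positive level.

\subsection{Statement of the theorem, and the nodal case}

\begin{theorem}\label{null}
The null cone has pure codimension $r+1$.
\end{theorem}

As $\cN$ is defined by $r+1$ equations, only the lower bound is at issue. For smooth $C$, Davis \cite[Theorems 1.0.1, 1.0.6]{Da} proves in all characteristics that $\cN$ is the locus of unstable bundles, and that it is a fiber of a flat morphism defined by the theta functions. So the theorem holds in that case. For singular $C$ we have $\cN\subseteq D_\infty$, and it suffices to bound the null bundles of each type $\lambda\neq0$.

\begin{proof}[Proof for the nodal cubic]
For $1\le i\le r$, let $\rho_i\colon G\to GL(V_i)$ be irreducible with highest weight the fundamental weight $\varpi_i$. For a $G$-bundle on $\Pee^1$, let $V_{i,0}$ and $V_{i,1}$ be the fibers at $0$ and $1$ of the associated vector bundle. For the trivial bundle they are canonically isomorphic. This isomorphism is a rational section of $\Hom(V_{i,1},V_{i,0})$ over $\Bun_G(\Pee^1)$. In the chart of \S\ref{chart} it is $\rho_i(x_{\ha}(1/u))$, so it has a pole along $D_\infty$. Clearing the pole exactly, we obtain a section $\phi_i$ which is nonzero at the bundle of type $\ha^\vee$. If $g$ denotes the gluing datum, then
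$$\tau_i=\tr(\phi_i\circ\rho_i(g))$$
is a theta function of positive level.

Let $\mathcal F$ be the stack of $G$-bundles on $\Pee^1$ with Borel reductions at $0$ and $1$. By the Birkhoff decomposition \cite{Fa2}, its points are indexed by the affine Weyl group, with codimension given by length and closure by the Bruhat order. So the complement of the open point consists of $r+1$ divisors $D_0,\dots,D_r$, any $n$ of which meet in codimension at least $n$. Here $D_0$ is the locus of nontrivial bundles.

The two flags give highest weight lines in $V_{i,1}$ and $V_{i,0}^*$. Let $\delta_i$ be the corresponding matrix coefficient of $\phi_i$. On the trivial bundle it is the $i$-th principal minor, which vanishes on just one of the divisors, say $D_i$. It does not vanish identically on $D_0$, because $V_i$ and $V_i^*$ are spanned by the conjugates of their highest weight lines. So its zero set is $D_i$. Now fix a bundle of type $\lambda\ne0$ and trivialize its two fibers. For every $J\subseteq\{1,\dots,r\}$, we conclude that
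\begin{equation}\label{minors}
\codim_{(G/B^+)^2}\{\delta_i=0\text{ for all }i\in J\}\geq |J|+1-c(\lambda).
\end{equation}

Let $M\subseteq\Aff^r\times\prod_i\End V_i$ be the closure of the image of the quasi-finite map
$$H\times G\ni(h,g)\longmapsto\big((\alpha_i(h))_i,\ (\varpi_i(h)\rho_i(g))_i\big),$$
and let $M_0$ be its fiber over $0\in\Aff^r$. Let $\pi_i$ be the projector onto the highest weight line of $V_i$. We claim that each point of $M_0$ has the form $(c_i\rho_i(g')\pi_i\rho_i(g''))_i$, with $c_i\in\kk$ and $g',g''\in G$.

Indeed, such a point is the limit of a $\kk((z))$-point $(h,g)$. By the Cartan decomposition we may assume, up to factors in $H(\kk[[z]])$ and $G(\kk[[z]])$, that $h=z^\nu$ and $g=z^{-\mu}$ with $\mu$ dominant. The existence of the limit gives $\nu-\mu=\sum n_i\alpha_i^\vee$ with $n_i\geq0$, and the condition of lying in $M_0$ gives $\alpha_i(\nu)>0$. If $n_i>0$, the $i$-th component tends to zero. If $n_i=0$, then $\alpha_i(\mu)\geq\alpha_i(\nu)>0$. Since all other weights of $V_i$ are $\le\varpi_i-\alpha_i$, the $i$-th component then tends to $\pi_i$. This proves the claim.

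Thus $M_0$ lies in the image of a sum of $r$ line bundles over $(G/B^+)^2$, with fiber coordinates $c_i$. The total space has dimension $\dim G$. The linear form $\tr(\phi_i\,\cdot\,)$ on $\End V_i$ pulls back to $c_i\delta_i$. By (\ref{minors}), the common zero locus of these forms on $M_0$ has dimension at most $\dim G-(r+1-c(\lambda))$.

Finally, let $T$ be a component of $\{\tau_1=\dots=\tau_r=0\}\subseteq G$. The closure of the image of $H\times T$ in $M$ has dimension $\dim T+r$, and the linear forms vanish on it. It contains the origin, as one sees by letting a strictly dominant cocharacter of $H$ tend to zero. So it meets $M_0$ in dimension at least $\dim T$. Hence $c(\lambda)+\codim_GT\geq r+1$, as required.
\end{proof}

\subsection{Pencils of nilpotent elements}

In this subsection $p$ is zero or very good for $G$. We use the following standard facts \cite{Ja}. There is a nondegenerate invariant form $\langle\ ,\ \rangle$ on $\fg$. There are finitely many nilpotent orbits, all orbit maps are smooth, and each orbit carries the Kirillov symplectic form. For a nilpotent orbit $O$, there are a parabolic subgroup $Q$ and an equivariant morphism $\sigma\colon O\to G/Q$ such that each $A\in O$ lies in the nilradical $\fn_{\sigma(A)}=\fq_{\sigma(A)}^\perp$. The orbit of $e$ has dimension $2h^\vee-2$.

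\begin{proposition}\label{pencil}
The set $Z_e$ of $X\in\fg$ such that $X+se$ is nilpotent for all $s$ has codimension at least $r+h^\vee-1$.
\end{proposition}
\begin{proof}
Let $O_1,O_2,O_3$ be nilpotent orbits. Let $T\subseteq O_1\times O_2\times O_3$ be a smooth irreducible locally closed subvariety, consisting of triples $(A_1,A_2,A_3)$ with sum zero and nilpotent span. We show that $T$ is isotropic. We are free to shrink $T$.

Choose distinct $z_1,z_2,z_3\in\kk$ and put $A(z)=\sum A_i/(z-z_i)$. On a dense open subset of $T\times\Pee^1$, this takes values in one nilpotent orbit. So there is a rational map $\sigma$ from $T\times\Pee^1$ to some $G/Q$ with $A(z)\in\fn_\sigma$. Its indeterminacy locus has codimension at least two, so after shrinking $T$ it is a morphism. If $\sigma_i$ is its restriction to $z=z_i$, then $A_i\in\fn_{\sigma_i}$. Hence $\vartheta_i=\langle A_i,d\sigma_i\rangle$ is a well-defined one-form on $T$.

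For a tangent vector $v$ to $T$, the form $\langle A(z),d\sigma(v)\rangle\,dz$ on $\Pee^1$ is regular away from the $z_i$, including at infinity since $\sum A_i=0$. Its residues are the $\vartheta_i(v)$. Therefore $\vartheta_1+\vartheta_2+\vartheta_3=0$.

\'Etale locally on $T$, write $A_i=\Ad(g)A_0$ with $A_0$ constant, and $\sigma_i=g\sigma'$. Then
$$\vartheta_i=\langle A_0,g^{-1}dg\rangle+\langle A_0,d\sigma'\rangle.$$
Fix a parabolic subgroup $Q_0$ whose nilradical contains $A_0$. On a dense open set, $\sigma'$ takes values in one $Q_0$-orbit of $G/Q$. The tangent spaces of this orbit are images of $\fq_0$, which is orthogonal to $A_0$. So the second term vanishes. The differential of the first term is, up to a fixed sign, the pullback of the Kirillov form of $O_i$. Thus $T$ is isotropic.

Apply this to the conjugates of the triples $(e,X,-e-X)$ with $X\in Z_e$. As $\dim O_i\le\dim\fg-r$, we obtain
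$$(2h^\vee-2)+\dim Z_e\le(h^\vee-1)+(\dim\fg-r).\qedhere$$
\end{proof}

\begin{corollary}\label{firststratum}
Let $C$ be cuspidal and not anomalous, with $p$ zero or very good. The null bundles of type $\ha^\vee$ have codimension at least $r+1$ in $\Bun_G(C)$.
\end{corollary}
\begin{proof}
The polynomials $P_{i,j}$ of Lemma~\ref{singtheta} are homogeneous and vanish at $0$. There are $r+h^\vee-1$ of them, and their zero set is $Z_e$. A component of $\{P_{1,g_1}=\dots=P_{r,g_r}=0\}$ is a cone, and the remaining $h^\vee-1$ equations cut out a nonempty subset of $Z_e$ in it. So the component has codimension at least $r$ in $\fg$. Now apply the chart $\Phi$.
\end{proof}

\subsection{The cuspidal case}

For a cusp which is not anomalous, Corollary~\ref{firststratum} applies in types $B$, $D$, $F_4$, $E_6$ and $E_7$.

\begin{proof}[Proof of Theorem~\ref{null} for exceptional $G$]
We first check that $c(\lambda)\geq r+1$ for $\lambda\neq0,\ha^\vee$. There are $h^\vee-2$ pairs of positive roots with sum $\ha$. If $\ha(\lambda)\geq3$, each pair contributes at least $1$ to $c(\lambda)$ and $\ha$ contributes at least $2$, so $c(\lambda)\geq h^\vee\geq r+1$. In Bourbaki's numbering, the remaining $\lambda$ are $\varpi_4^\vee$ for $F_4$, $\varpi_1^\vee+\varpi_6^\vee$ for $E_6$, and $\varpi_6^\vee$ and $2\varpi_7^\vee$ for $E_7$. The values of $c(\lambda)$ are $7$, $8$, $10$ and $27$. Together with Corollary~\ref{firststratum}, this settles all types except $G_2$, where $p=3$ is allowed.

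For $G_2$, let $\kappa$ be the invariant quadratic form on $\fg$ with value $1$ on short coroots. Then $\kappa(X+se)$ is linear in $s$, and the coefficient of $s$ is a nonzero linear form in $X$. So we may take $P_1=\kappa$. Every component of $\{\theta_0=\theta_1=0\}$ has codimension at most two, so it meets the image of $\Phi$. In the chart this locus is a linear space, so it is irreducible. It contains the image of the point $(0,0,1)\in\cA_C$, at which $\theta_2\neq0$. Hence $\cN$ has codimension three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{null} for classical $G$]
Let $V$ be the vector bundle, of rank $N$, associated to $\xi$ by the standard representation. If $V$ is slope semistable, only finitely many line bundles of degree zero map nontrivially to it, by the Jordan--H\"older theorem. So $\xi$ lies off one of the nonzero divisors $\{H^0(V\otimes\zeta)\neq0\}$, with $\zeta$ a line bundle of degree zero. By Lemma~\ref{singtheta}, $\xi\notin\cN$.

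Thus for $\xi\in\cN$, the maximal destabilizing subsheaf $F\subseteq V$ has positive degree. In the symplectic and orthogonal cases it is isotropic, because $F^\vee$ is semistable of negative degree. Recall that $p\ne2$ in the orthogonal case.

We count the pairs $(\xi,F)$ with $F$ saturated, isotropic where this applies, of rank $m$ and degree $d\geq1$. The subbundle $\widetilde F\subseteq\iota^*V$ defined by $F$ is a reduction of $\iota^*\xi$ to a parabolic subgroup $Q$. Let $\widetilde d$ be its degree. The map $s\mapsto s'(0)-Xs(0)$ induces an element
$$\overline X\in\fg/\fq\subseteq\Hom(\widetilde F_0,V_0/\widetilde F_0),$$
where the subscripts now denote fibers at $0$. Let $\ell$ be its rank. Then $F$ has colength $m+\ell$ in $\iota_*\widetilde F$, so $\widetilde d=d+\ell$.

The adjoint bundle of the $Q$-bundle has degree $n\widetilde d$, for a constant $n$ given below. So these $Q$-bundles on $\Pee^1$ form a stack of dimension $-\dim Q-n\widetilde d$. Let $\delta$ be the dimension of the rank $\ell$ locus in $\fg/\fq$. The allowed gluing data have dimension $\dim Q+\delta$. As $\dim\Bun_G(C)=0$, the bundles $\xi$ which occur have codimension at least $nd+n\ell-\delta$.

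For $SL_N$ we have $n=N$ and $\delta=\ell(N-\ell)$. The bound is $Nd+\ell^2\geq r+1$.

Put $\epsilon=1$ in the symplectic case and $\epsilon=-1$ in the orthogonal case. Then $n=N-m+\epsilon$. To give $\overline X$, one chooses its kernel, a symmetric or alternating form on the quotient of $\widetilde F_0$ by the kernel, and a map from that quotient to $\widetilde F_0^\perp/\widetilde F_0$. Hence
$$\delta\le\ell(m-\ell)+\tfrac12\ell(\ell+\epsilon)+\ell(N-2m),$$
and the codimension is at least
$$(N-m+\epsilon)d+\tfrac12\ell(\ell+\epsilon).$$
For $Sp_{2r}$ this is at least $r+1$.

For spin groups, maximal isotropic subbundles on $\Pee^1$ have even degree. If $N=2r$ and $m=r$, then $\ell$ is even as well, so $d\geq2$ and the bound is at least $2r-2\geq r+1$. The bound is therefore less than $r+1$ only if $d=1$, $\ell\le1$, and $(N,m)$ is $(2r+1,r)$ or $(2r,r-1)$. It then equals $r$.

In the first of these cases, parity gives $\ell=1$ and $\widetilde d=2$. In the second, $\widetilde F$ lies in two maximal isotropic subbundles, whose degrees $\widetilde d_\pm$ have sum $2\widetilde d$. The corresponding ranks $\ell_\pm$ are even and at most $\ell+1$. We may assume that $\widetilde d_\pm\le\ell_\pm$, since otherwise $\xi$ has already been counted with $m=r$. This forces $\ell=1$ and $\widetilde d=\widetilde d_\pm=2$.

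In either case the degree of the $Q$-bundle is now fixed. The general $Q$-bundle of this degree is the split one with $\widetilde F=\scrO(1)^2\oplus\scrO^{m-2}$ and $\widetilde F^\perp/\widetilde F$ trivial, because that bundle is rigid. Its type is $(1,1,0,\dots,0)=\ha^\vee$. So the bundles $\xi$ of any other type have codimension at least $r+1$. The null bundles of type $\ha^\vee$ are covered by Corollary~\ref{firststratum}.
\end{proof}

\section{The moduli space}

Throughout this section, $B$ is noetherian and $Z\to B$ has no anomalous fiber. The theta functions define a morphism
$$\chi\colon\Bun_G(Z/B)\to[\Spec\cR/\Gm].$$
By Theorem~\ref{ring}, $\chi\circ\psi$ is locally the quotient map of $\cA_B\cong\Spec\cR$.

\subsection{Semistability}

\begin{theorem}\label{flat}
The morphism $\chi$ is faithfully flat. A bundle on a geometric fiber is semistable if and only if it does not lie in the null cone. In particular, the semistable bundles form an open substack $\Bun_G^{ss}(Z/B)$.
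\end{theorem}
\begin{proof}
Surjectivity follows from that of $\chi\circ\psi$. Source and target are smooth over $B$, so flatness can be checked on a geometric fiber $C$. By Theorem~\ref{null}, $\chi$ is flat along $\cN$. The flat locus is open, so it suffices to show that every bundle $\xi$ specializes to a null bundle.

Trivialize the pullback of $\xi$ to the normalization over a nonempty open set which contains the conductor subscheme. A reduction of $\xi$ to $B^+$ is then a rational map to $G/B^+$, subject to a condition on that finite subscheme. Using coordinates on a suitable big cell, we get families of reductions of arbitrarily large dimension. Those of degree zero form a scheme of finite type, so some reduction has degree $\lambda\neq0$. Conjugating by a strictly dominant cocharacter, we specialize $\xi$ to an $H$-bundle of degree $\lambda$. The automorphisms $\lambda(\Gm)$ of this bundle act on $\det R\Gamma(\ad)$ with weight $\sum_\beta\beta(\lambda)^2\neq0$. So all theta functions of positive level vanish at it. This proves flatness.

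For the second statement we work over $S^\circ$. Suppose that $\xi\notin\cN$. The null locus is closed, so the generic fiber of any smoothing is not null. It is then semistable, by the result of \cite{Da} quoted after Theorem~\ref{null}.

Conversely, suppose that $\xi\in\cN$. Since $\chi^{-1}(0)$ is flat over $S^\circ$, the point $\xi$ is a specialization of a point of $\chi^{-1}(0)$ over $K$. That point is an unstable bundle on a smooth curve. Realizing the specialization by a discrete valuation ring in a smooth chart gives an unstable smoothing of $\xi$.
\end{proof}

\begin{corollary}
Bundles on a singular fiber which are trivial on the normalization are semistable. So are all bundles $\psi(a)$ with $a\in\cA^*$. \qed
\end{corollary}

This includes the bundles of \cite[\S7]{FMIII} which are unstable in every nontrivial representation.

\subsection{S-equivalence and the universal property}

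We also write $\chi$ for the induced morphism $\Bun_G^{ss}(Z/B)\to\WP$.

\begin{theorem}\label{moduli}
\begin{enumerate}
\item[\rm (i)] Every $B$-morphism from $\Bun_G^{ss}(Z/B)$ to a separated $B$-scheme factors uniquely through $\chi$. The same holds after every noetherian base change.
\item[\rm (ii)] Two semistable bundles on a geometric fiber $C$ have the same image in $\WP$ if and only if they are S-equivalent. Each class contains exactly one bundle of the form $\psi(a)$, up to isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By uniqueness we may work locally on $B$. Let $f$ be such a morphism. Then $f\circ\psi$ is a $\Gm$-invariant morphism on $\cA_B^*$, so it descends to a unique morphism $\overline f$ on $\WP$. The morphisms $f$ and $\overline f\circ\chi$ agree after composition with the schematically dominant morphism $\psi$. Their equalizer is closed, so they are equal. The last statement follows from Theorem~\ref{ring}.

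(ii) S-equivalent bundles have the same image because $\WP$ is separated. The last statement of (ii) follows from the first, since $\chi\circ\psi$ is the quotient by $\Gm$, and points of one orbit give isomorphic bundles.

Suppose that $\xi$ and $\xi'$ have the same image. They define a point of the fiber product of $\Bun_G^{ss}(C)$ with itself over $[\Aff^{r+1}/\Gm]$. By Proposition~\ref{dominant}, the image of $\psi$ contains a dense open substack $\mathcal V$. Both projections of the fiber product are flat by Theorem~\ref{flat}, so the pairs with both members in $\mathcal V$ are dense. The members of such a pair are isomorphic. Choose a curve in a smooth chart which passes through $(\xi,\xi')$ and meets this dense set. After a finite base change, it gives two families with isomorphic generic fibers and with closed fibers $\xi$ and $\xi'$.
\end{proof}

\section{The anomalous fibers}

Finally we show that the hypothesis on the fibers cannot be weakened. Let $Y=\mathcal E_{\rm reg}\otimes\Lambda$. This smooth $S$-scheme parametrizes $H$-bundles of degree zero, and so it maps to $\Bun_G(\mathcal E/S)$. The map is dominant on smooth fibers, and also on nodal fibers because semisimple elements are dense in $G$. On a smooth fiber, $\Theta$ is ample on $Y$, and the theta functions are exactly the $W$-invariant sections of its powers \cite[Theorems 1.0.1, 1.0.6]{Da}.

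\subsection{Weighted projective compactifications}

\begin{theorem}\label{sharp}
For a point $c\in S$, the following are equivalent:
\begin{enumerate}
\item[\rm (i)] The geometric fiber of $\mathcal E$ over $c$ is not anomalous.
\item[\rm (ii)] Over some open neighborhood $S'$ of $c$, the scheme $Y/W$ is $S'$-isomorphic to an open subscheme of $\Pee(g_0,\dots,g_r)\times S'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Over $S^\circ$, the morphism $\chi$ induces a birational morphism $Y/W\to\WP$. It is quasi-finite on smooth fibers by ampleness. It is quasi-finite on singular fibers because $H$ is finite over $\Spec\kk[G]^G$ and its Lie algebra is finite over $\Spec\kk[\fg]^G$. By Zariski's main theorem it is an open immersion. So (i) implies (ii).

Assume (ii). Put $n=i(1)$, and let $z_1,\dots,z_n$ be the coordinates of weight one. Each fiber of $Y$ dominates the corresponding weighted projective space. Over $K$ we have an isomorphism $\Pee(g_0,\dots,g_r)_K\cong Y_K/W=\Proj\cR_K$. No prime divides $r$ of the $g_i$, so $\scrO(1)$ is the positive generator of the class group and is preserved by this isomorphism. Hence there are theta functions $s_1,\dots,s_n$ of level one over $K$ such that, on $Y_K$, the sections $s_1$ and $z_1$ have the same zero set and $s_a/s_1=z_a/z_1$.

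Rescale all the $s_a$ by one element of $K^*$, so that $s_1$ has no vertical zeros or poles. Fibers over points of codimension one are smooth or nodal, so vertical orders are the same on $Y$ as on $\Bun_G$. The functions $z_a/z_1$ have no vertical poles, so every $s_a$ is regular over $S'$. The zero set of $s_1$ on $Y$ is the closure of its generic fiber, and so lies in $\{z_1=0\}$. It follows that the $s_a$ are linearly independent on $Y_c$, hence on $\Bun_G(\mathcal E_c)$. By Proposition~\ref{dominant}, the $\psi^*s_a$ are linearly independent on $\cA_c$.

After shrinking $S'$, represent $R\pi_*\fu^1(\eta_0)$ by a map $F^0\to F^1$ of free modules, whose ranks differ by $n$. By Lemma~\ref{affine}, over $S'\cap S^\circ$ the function $\psi^*s_a$ is given by a linear form $l_a$ on $F^1$ which kills the image of $F^0$. The complement of $S^\circ$ has codimension at least two, so $l_a$ extends over $S'$. It still kills $F^0$ and represents $\psi^*s_a$, since $\cA$ is smooth over $S$.

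Thus the $l_a$ are linearly independent at $c$. Near $c$, their common kernel is a subbundle $F'\subseteq F^1$ of the same rank as $F^0$. The map $F^0\to F'$ is an isomorphism over $S^\circ$, so its determinant is a unit. Therefore $H^0(\mathcal E_c;\fu^1(\eta_0))=0$, and Theorem~\ref{vanishing} gives (i).
\end{proof}

\subsection{The case of $E_8$}

Let $G=E_8$, and let $Z$ be the cubic $y^2=x^3+a_4x+a_6$ over $B=\Spec\Cee[a_4,a_6]$. Let $B'\subseteq B$ be the locus of smooth fibers, and let $R$ be the ring of theta functions on $\Bun_G(Z/B)$. A theta function over $B'$ extends over $B$ exactly when its restriction to $Y$ has no pole along the nodal fibers, that is, when its Fourier expansion has no negative powers of $q$. So $R$ is the ring of $W$-invariant weak Jacobi forms, graded by the index.

We use the following theorem of Sakai \cite[Theorem 4.18]{Sa}. The ring $R$ is isomorphic to the ring of $SL_2$-invariant polynomials in a binary quartic $f$, a binary sextic $g$ and a vector $v\in\Cee^2$. Under this isomorphism, $a_4$ and $a_6$ are nonzero multiples of $f(v)$ and $g(v)$.

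\begin{theorem}\label{E8}
There is no open substack $\mathcal U\subseteq\Bun_G(Z/B)$ with a surjective $B$-morphism $\phi\colon\mathcal U\to M$, such that $M$ is normal and projective over $B$, and $\phi$ restricts over $B'$ to the moduli map of the semistable bundles.
\end{theorem}
\begin{proof}
Suppose that $\phi$ exists. Then $M$ is irreducible and surjects onto $B$, so $\mathcal U$ meets every fiber and its complement has codimension at least two. In characteristic zero, each $Y_b$ dominates $\Bun_G(Z_b)$. Hence each fiber of $M$ is irreducible of dimension $8$.

An ample line bundle $A$ on $M$ pulls back to $\Theta^m$ for some $m>0$. Over $B'$, sections of $A^k$ are the same as sections of $\Theta^{mk}$. The part of $M$ over the discriminant is an irreducible divisor, dominated by the corresponding divisor of $\mathcal U$. So a section extends to $M$ if and only if its pullback extends to $\mathcal U$. Therefore $M=\Proj R$, and the cone $\Spec R/(a_4,a_6)$ over the cuspidal fiber is irreducible of dimension $9$.

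By Sakai's theorem, this cone is the invariant theory quotient of $\{f(v)=g(v)=0\}$ by $SL_2$. The image of $\{v=0\}$ is a closed subset of it, of dimension $5+7-3=9$. That subset is not the whole cone, because the Hessian of $f$ is nonzero at a simple root $v$ of $f$. This is a contradiction.
\end{proof}

\end{document}
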